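\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\textsc{Rational periods and density of non-simple real abelian varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
De Gaay Fortman proved that if a real family of polarized abelian varieties
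satisfies the infinitesimal criterion of Colombo and Pirola, then the fibres with
a $k$-dimensional real abelian subvariety are dense in the real locus of the
base. We give a short proof. In a suitable rational basis of homology, the real
fibres have purely imaginary period matrices, and the criterion says that the
first $k$ rows of this matrix can be varied freely. It then suffices to make
their entries rational multiples of $i$. The method also shows that the
subvariety can be chosen in any given real isogeny class.
\end{abstract}

\section{Introduction}\label{introduction}

Let $1\le k\le g$ be integers, and consider a holomorphic family
\[
\psi:\mathcal A\to B,\qquad s:B\to\mathcal A,\qquad E\in H^0(B,R^2\psi_*\ZZ)
\]
of polarized abelian varieties of dimension $g$ over a complex manifold $B$. Here
$\psi$ is a proper submersion with fibres $A_t$, the map $s$ is the zero section,
and $E_t$ is a polarization of $A_t$, of any degree.

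We equip the family with a \emph{real structure}, that is, with anti-holomorphic
involutions $\tau$ of $\mathcal A$ and $\sigma$ of $B$ such that
$\psi\tau=\sigma\psi$, $\tau s=s\sigma$ and $\tau^*E=-E$. Write $B(\RR)$ for the
fixed locus of $\sigma$. For $t\in B(\RR)$, the pair $(A_t,\tau)$ is an abelian
variety over $\RR$, whose real abelian subvarieties are the $\tau$-stable complex
ones. We are interested in the set
\[
R_k=\{t\in B(\RR): A_t \textit{ has a real abelian subvariety of dimension } k\}.
\]
Let $\nabla$ be the Gauss--Manin connection and $\langle\ ,\ \rangle$ the
alternating form on $H^1(A_t,\CC)$ dual to $E_t$. The differential of the period
map is encoded by the symmetric form
\begin{equation}\label{q}
q:H^{1,0}(A_t)\otimes H^{1,0}(A_t)\to T_t^*B,\qquad
q(\omega\otimes\eta)=\langle\omega,\nabla\tilde\eta\rangle,
\end{equation}
where $\tilde\eta$ is any local holomorphic section of the Hodge bundle through
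$\eta$.

\begin{condition}\label{criterion}
For some $t\in B$ and some complex subspace $W\subset H^{1,0}(A_t)$ of dimension
$k$, the kernel of $q:W\otimes H^{1,0}(A_t)\to T_t^*B$ equals $\bigwedge^2W$.
\end{condition}

\noindent
The point $t$ need not be real. The purpose of this note is to give a short proof
of the following result.

\begin{theorem}[de Gaay Fortman {\cite[Theorem 1.2]{dGFa}}]\label{theorem1}
Assume that $B$ is connected and satisfies Condition \ref{criterion}. Then $R_k$
is a dense subset of $B(\RR)$.
\end{theorem}

\noindent
In \cite{dGFa} this is applied to the moduli spaces of real abelian varieties and
of real curves, and to real plane curves. Those applications use only the
statement of the theorem, and we do not repeat them. A small addition to our
proof gives a refinement.

\begin{theorem}\label{theorem2}
Keep the hypotheses of Theorem \ref{theorem1}, and let $X$ be any abelian variety
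of dimension $k$ over $\RR$. The points $t\in B(\RR)$ such that $A_t$ has a real
abelian subvariety isogenous to $X$ over $\RR$ are dense in $B(\RR)$.
\end{theorem}

Condition \ref{criterion} is due to Colombo and Pirola \cite{CP90}, who proved
the complex version of Theorem \ref{theorem1}; see \cite[\S1]{Iza98} for an
account of their method. The proof over $\RR$ in \cite[\S2]{dGFa} (see also
\cite[Chapter 3]{dGFb}) builds on theirs. One maps the bundle of complex
$k$-planes in $H^{1,0}$ to the Grassmannian of real $2k$-planes in $H^1$, proves
that this map is Galois-equivariant, and restricts it to the fixed loci. To see
that the restriction is generically open, one invokes Colombo and Pirola's
computation of the differential, which involves a second infinitesimal condition,
on $W\otimes W^\perp$. One concludes by a density lemma for Galois-stable
rational subspaces.

The proof below needs none of these steps. We fix the subspace in advance, by
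choosing a rational basis of homology, and move only the point $t$. This is
possible because Condition \ref{criterion}, read in that basis, says that the
entries of the first $k$ rows of the period matrix, counted once each, have
independent differentials. Beyond the definition and classical properties of the
period matrix, we use the identity theorem and the fact that submersions are
open. In particular we use no result of \cite{CP90} or \cite{dGFa}, and we
recover the complex theorem in Remark \ref{complex}.

Let us indicate where the ingredients come from. Obtaining density by pulling
back rational points along an open map is Green's argument for
Noether--Lefschetz loci \cite{CHM88}, and underlies both proofs just mentioned.
Lawrence \cite{Law16} applies it directly to real periods, to find real
hyperelliptic curves on which a given divisor is torsion; see also
\cite[Appendix I]{ACZ20}. For curves and $k=1$, making the periods of a
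differential rational is the usual way to approximate by square-tiled surfaces.
Our Lemma \ref{imaginary} is the easy rational form of the classical normal form
for real period matrices \cite[\S9]{GH81}. As for Theorem \ref{theorem2}, general
density results over $\CC$ for fibres with prescribed Hodge classes are due to
Chai \cite{Cha98}, and for $k=g$ and the universal family, the density of real
Hecke orbits \cite[\S3.3]{dGFc} is a more precise statement.

\subsection{Outline of the paper}
In Section \ref{realperiods} we recall the period matrix and prove Theorem
\ref{theorem1}. Section \ref{provetheorem2} contains the additional step needed
for Theorem \ref{theorem2}.

\section{Real Period Matrices in Family}\label{realperiods}

We first set up the period matrix; the density argument follows in Section
\ref{density}.

Assume that $B$ is connected, of dimension $n$, and pull the family back to the
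universal cover $\widetilde B$. The groups $H_1(A_t,\QQ)$, for
$t\in\widetilde B$, are then identified with a single vector space $H$, on which
$E$ is a symplectic form. For each $t$, the identification $H_\RR=T_0A_t$ gives
$H_\RR$ a complex structure, with $E(iv,iw)=E(v,w)$ and $E(v,iv)>0$ for $v\ne0$.

Let $a_1,\dots,a_g,b_1,\dots,b_g$ be a symplectic basis of $H$ over $\QQ$, so
that $E(a_j,b_l)=\delta_{jl}$ and $E(a_j,a_l)=E(b_j,b_l)=0$. Riemann's bilinear
relations \cite[\S4.2, \S8.1]{BL04}, applied to the lattice spanned by this
basis, state that $a_1,\dots,a_g$ is a complex basis of $T_0A_t$ and that the
matrix $Z(t)$ defined by
\begin{equation}\label{Z}
b_j=\sum_l Z_{jl}(t)\,a_l\qquad\text{in }T_0A_t
\end{equation}
is symmetric, with positive definite imaginary part. Let
$\omega_1,\dots,\omega_g$ be the basis of $H^{1,0}(A_t)=(T_0A_t)^*$ dual to
$a_1,\dots,a_g$. In $H^1(A_t,\CC)=\Hom(H,\CC)$ we have
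$\omega_l=a_l^*+\sum_m Z_{ml}\,b_m^*$. As $H^{1,0}(A_t)$ varies holomorphically
\cite[Chapter 10]{Voi02}, the function $Z$ is holomorphic on $\widetilde B$. The
basis $a_j^*,b_j^*$ is flat, and symplectic for $\langle\ ,\ \rangle$, so
(\ref{q}) reads
\begin{equation}\label{dZ}
q(\omega_j\otimes\omega_l)
=\Big\langle\omega_j,\ \sum_m dZ_{ml}\,b_m^*\Big\rangle=dZ_{jl}.
\end{equation}

Now fix $x\in B(\RR)$. There are holomorphic coordinates $z_1,\dots,z_n$ centred
at $x$ in which $\sigma$ is complex conjugation: choose $z$ so that this holds to
first order, and replace it by $(z+\overline{z\circ\sigma})/2$. Let $U$ be an
arbitrarily small ball around $x$ in these coordinates, and put
$U(\RR)=U\cap B(\RR)=U\cap\RR^n$. Choose a lift of $U$ to $\widetilde B$, and
identify $U$ with it. The involution $\tau$ acts on the local system $H$ over the
connected set $U(\RR)$, hence by a single involution of $H$. Let
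$H=H^+\oplus H^-$ be its decomposition into eigenspaces.

\begin{lemma}\label{imaginary}
Every basis $(a_j)$ of $H^+$ extends uniquely to a symplectic basis $(a_j,b_j)$
of $H$ with $b_j\in H^-$. For such a basis, the matrix $Y=-iZ$ is real on
$U(\RR)$.
\end{lemma}

\begin{proof}
Since $E(\tau v,\tau w)=-E(v,w)$, both $H^+$ and $H^-$ are isotropic. So $E$
pairs them perfectly, and $(b_j)$ is the basis dual to $(a_j)$. For
$t\in U(\RR)$, the map $\tau$ is anti-linear on $T_0A_t$, fixes $a_l$ and negates
$b_j$. Applying it to (\ref{Z}) gives $\overline{Z(t)}=-Z(t)$.
\end{proof}

\subsection{Proving density}\label{density}

\begin{notation}
Let $I=\{(j,l):1\le j\le k,\ j\le l\le g\}$. The first $k$ rows of a symmetric
$g\times g$ matrix are determined by the entries indexed by $I$.
\end{notation}

\begin{proposition}\label{key}
Under Condition \ref{criterion}, there is a basis of $H^+$ for which the image of
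\[
y=(Y_{jl})_{(j,l)\in I}:\ U(\RR)\longrightarrow\RR^I
\]
has non-empty interior.
\end{proposition}

\noindent
We first explain how the theorem follows.

\begin{proof}[Proof of Theorem \ref{theorem1}]
As $x$ and $U$ are arbitrary, we only need one point of $R_k$ in $U(\RR)$. By
Proposition \ref{key}, there is $t\in U(\RR)$ with $y(t)\in\QQ^I$, so that the
first $k$ rows of $Y(t)$ are rational. By (\ref{Z}),
\[
ib_j=-\sum_l Y_{jl}(t)\,a_l\ \in\ H^+\qquad(1\le j\le k).
\]
The vectors $b_1,\dots,b_k\in H^-$ and $ib_1,\dots,ib_k\in H^+$ are linearly
independent over $\RR$, since each of the two families is and
$H_\RR=H^+_\RR\oplus H^-_\RR$. Their real span is therefore a complex subspace of
$T_0A_t$ of dimension $k$. It is spanned by rational vectors, so its image in
$A_t$ is an abelian subvariety of dimension $k$. These vectors are eigenvectors
of $\tau$, so the subvariety is real.
\end{proof}

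\begin{proof}[Proof of Proposition \ref{key}]
Let $t_0\in\widetilde B$ lie over a point as in Condition \ref{criterion}. If
$\omega_1,\dots,\omega_g$ is any basis of $H^{1,0}(A_{t_0})$ and
$W=\CC\omega_1+\dots+\CC\omega_k$, then the tensors $\omega_j\otimes\omega_l$
with $(j,l)\in I$ form a basis of $(W\otimes H^{1,0}(A_{t_0}))/\bigwedge^2W$.
Thus Condition \ref{criterion} says that
\begin{equation}\label{wedge}
\bigwedge_{(j,l)\in I}q(\omega_j\otimes\omega_l)\ne0
\end{equation}
for some basis $(\omega_j)$. The left side is a polynomial function of the basis.
All bases form one orbit under $\GL_g(\CC)$, and those dual to a $\QQ$-basis of
$H^+$ form one orbit under the Zariski dense subgroup $\GL_g(\QQ)$. Hence
(\ref{wedge}) holds for the dual of some $\QQ$-basis $(a_j)$ of $H^+$. We choose
this basis.

By (\ref{dZ}) and (\ref{wedge}), the holomorphic form
$\theta=\bigwedge_{(j,l)\in I}dY_{jl}$ on $\widetilde B$ is non-zero at $t_0$.
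Since $\widetilde B$ is connected, $\theta$ is not identically zero on $U$. Its
coefficients on $U$ are the minors of size $|I|$ of the matrix
$(\partial Y_{jl}/\partial z_m)$, with rows indexed by $I$. A holomorphic
function on $U$ that vanishes on $U\cap\RR^n$ has zero Taylor series at the
centre, and so vanishes on $U$. Therefore one of these minors is non-zero at some
point of $U(\RR)$. On $U(\RR)$, the matrix in question is the Jacobian matrix of
$y$. So $y$ is a submersion at that point, and its image contains a non-empty
open set.
\end{proof}

\begin{remark}\label{complex}
The same argument proves the theorem of Colombo and Pirola: if $B$ is connected
and satisfies Condition \ref{criterion}, the complex fibres with a
$k$-dimensional abelian subvariety are dense. Take for $U$ any ball and for
$H^\pm$ any complementary Lagrangian subspaces of $H$. As above,
$(Z_{jl})_{(j,l)\in I}$ is a submersion somewhere on $U$, so for some $t\in U$
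the first $k$ rows of $Z(t)$ have entries in $\QQ(i)$. For $j\le k$, both
$c_j=\sum_l\operatorname{Im}Z_{jl}(t)\,a_l$ and
$ic_j=b_j-\sum_l\operatorname{Re}Z_{jl}(t)\,a_l$ then lie in $H$. The $c_j$ are
independent over $\CC$ because $\operatorname{Im}Z(t)$ is invertible, so their
complex span defines the required subvariety.
\end{remark}

\section{Proof of Theorem \ref{theorem2}}\label{provetheorem2}

We keep the notation of Section \ref{realperiods} and the basis given by
Proposition \ref{key}. The only change is to replace $\QQ^I$ by a dense set
adapted to $X$.

\begin{proof}[Proof of Theorem \ref{theorem2}]
Let $\tau_X$ be the real structure of $X$ and $E_0$ any polarization of
$X(\CC)$. Then $E_0-\tau_X^*E_0$ is a polarization negated by $\tau_X^*$, so
Lemma \ref{imaginary} applies to $X$, viewed as a family over a point. It gives a
basis $(a'_j,b'_j)$ of $H_1(X(\CC),\QQ)$, with each $a'_j$ fixed by $\tau_X$, and
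a positive definite real symmetric $k\times k$ matrix $Y'$ such that
$b'_j=i\sum_lY'_{jl}\,a'_l$.

Identify $\RR^I$ with the space of real $k\times g$ matrices whose left
$k\times k$ block is symmetric. Then $y(t)$ consists of the first $k$ rows of
$Y(t)$, and lies in the open set $\Omega\subset\RR^I$ where this block is
positive definite. The continuous map
\[
\GL_k(\RR)\times\RR^{k\times(g-k)}\to\Omega,\qquad
(P,Q)\mapsto\big(PY'P^{T}\ \big|\ PY'Q\big)
\]
is surjective, because all positive definite matrices are congruent and $PY'$ is
invertible. So the rational pairs $(P,Q)$ have dense image in $\Omega$. By
Proposition \ref{key}, there are $t\in U(\RR)$ and a rational pair $(P,Q)$ with
\[
y(t)=PY'M,\qquad\text{where } M=(P^{T}\mid Q).
\]
Define a $\CC$-linear map $\varphi:T_0X(\CC)\to T_0A_t$ by
$\varphi(a'_j)=\sum_lM_{jl}\,a_l$. It is injective as $M$ has rank $k$, and it
commutes with the real structures as $M$ is real. Moreover $Y'M=P^{-1}y(t)$, so
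\[
\varphi(b'_j)=i\sum_l(Y'M)_{jl}\,a_l=\sum_{m\le k}(P^{-1})_{jm}\,b_m .
\]
Thus $\varphi$ maps $H_1(X(\CC),\QQ)$ into $H$. A positive integer multiple of
$\varphi$ therefore induces a homomorphism $X\to A_t$ over $\RR$ with finite
kernel, whose image is a real abelian subvariety isogenous to $X$. As $x$ and $U$
were arbitrary, the theorem follows.
\end{proof}

\end{document}
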